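\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Optimal Delay of Byzantine Distributed Quickest Change Detection up to a Vanishing Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Byzantine distributed quickest change detection (BDQCD) with $N$ honest and $M<N$ compromised sensors is considered. Its optimal delay, subject to a mean time to a false alarm of at least $\gamma$, was known to first order. We determine it up to an additive $o(1)$: it is the optimal delay of $N-M$ trusted sensors under the constraint $\binom{N}{M}\gamma$. The only assumption is that the Kullback--Leibler divergence is positive and finite. The optimal rule lets groups of sensors compete in pairs, so that it either detects the change early or discards a group containing a compromised sensor. Under a second moment condition, 1-bit links are shown to cost only a bounded additional delay, and this cost need not vanish for any finite alphabet. For multiple post-change hypotheses, the coefficient of $\sqrt{\log\gamma}$ in the optimal delay is found, and it is attained with 1-bit links whatever the number of hypotheses.
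\end{abstract}

\section{Introduction}
Quickest change detection (QCD) asks for an alarm soon after the law of an observed sequence changes, with few alarms beforehand. For one post-change law, Page's CUSUM \cite{Page} is exactly optimal under Lorden's criterion \cite{Lorden71,Mous}. In Byzantine distributed QCD (BDQCD), the data reach a fusion center through sensors of which an unknown minority is controlled by an attacker.

BDQCD was introduced in \cite{BL}. For $N$ honest and $M$ compromised sensors, Fellouris, Bayraktar and Lai \cite{FBL} gave rules with mean time to a false alarm $\gamma$ and delay $(1+o(1))\log\gamma/((N-M)I)$, where $I$ is the Kullback--Leibler (KL) divergence at one sensor. Huang, Huang and Lin \cite{HHL} proved the matching converse. They also extended both bounds to $Q$ post-change hypotheses, using $Q$-bit links. Their upper bound has a remainder of order $\sqrt{\log\gamma}$ and their lower bound one of order $o(\log\gamma)$, so the gap is unbounded. This leaves three questions:
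\begin{enumerate}
\item What is the optimal delay of binary BDQCD beyond its leading term?
\item How much delay is caused by limited bandwidth?
\item What changes when there are several post-change hypotheses?
\end{enumerate}

Our first contribution answers the first question up to a vanishing term. Let $d(\Gamma)$ be the optimal delay of $N-M$ trusted sensors with mean time to a false alarm $\Gamma$. With unlimited bandwidth, the optimal Byzantine delay is
\[
d\left(\binom{N}{M}\gamma\right)+o(1).
\]
The converse plays all placements of the reverse attack of \cite{HHL} against one false alarm budget. The achievability needs a new kind of rule. A voting rule waits for the slowest of several random walks, which costs order $\sqrt{\log\gamma}$. We use instead the fact that the average of the likelihood ratios of two groups of sensors, taken at every step, accumulates evidence strictly faster than either group. The attacker can inflate this average, but doing so repeatedly reveals a group to which it belongs.

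Our second contribution concerns bandwidth. One bit per time step achieves the delay $\log\gamma/((N-M)I)+O(1)$. For Gaussian data and $N-M\ge2$, no finite alphabet comes within $o(1)$ of the unlimited-bandwidth optimum.

Our third contribution is the second term for multiple hypotheses. If the smallest divergence occurs only between a post-change law and the pre-change law, this term is bounded. Otherwise it is an explicit multiple of $\sqrt{\log\gamma}$. In both cases 1-bit links suffice.

\subsection{Organization}
Section~\ref{sec:problem} states the problems and Section~\ref{sec:prior} reviews what is known. Sections~\ref{sec:binary} and~\ref{sec:multi} treat the binary and multi-hypothesis cases. Standard estimates, and the proof that finite alphabets incur a loss, are in the appendices.

\subsection{Notational conventions}
We write $[K]=\{1,\dots,K\}$, $[K]^+=[K]\cup\{0\}$, $x^+=\max(x,0)$ and $\bar x=\max(x,1)$. The positive constants $c,C$ may change from line to line. They depend on the model, but not on thresholds, on $\gamma$, or on the attack.

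\section{Problem formulation}\label{sec:problem}
\subsection{Binary BDQCD}
We use the model of \cite{HHL}. There are $K=N+M$ sensors, with $N>M$ known. An unknown set $\cN$ of $N$ sensors is honest. The observations $X^k_t$ are independent, with density $P_0$ for $t\le\nu$ and $P_1$ for $t>\nu$. Put $\Lambda^k_t=P_1(X^k_t)/P_0(X^k_t)$ and assume
\begin{equation}\label{eq:KL}
0<I:=\int P_1\log(P_1/P_0)<\infty .
\end{equation}

At each time, an honest sensor sends a symbol of an alphabet $\cX$, computed from its own observations so far. The fusion center stops at a time $T\ge1$ determined by the symbols it has received. An attack $g$ specifies the compromised sensors and their symbols, which may depend on the rule, on $\nu$ and on all past and present observations. All parties may toss fresh coins at each time. Let $\cF_t$ be generated by all observations and coins up to time $t$. The delay and the mean time to a false alarm are
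\[
\cD[T]=\sup_{g,\nu}\esssup\E^g_\nu[(T-\nu)^+\mid\cF_\nu],\qquad
\A[T]=\inf_g\E^g_\infty[T].
\]
We study $\cD^*_\cX(\gamma)=\inf\{\cD[T]:\A[T]\ge\gamma\}$ as $\gamma\to\infty$. Throughout,
\[
L=N-M,\qquad J=\binom NM,\qquad \mu=LI .
\]
A \emph{group} is a set of $L$ sensors. It is \emph{honest} if it lies in $\cN$. There are $J$ honest groups, and every set of $N$ sensors contains at least one of them.

\subsection{Multi-hypothesis BDQCD}
Now the post-change density is one of $P_1,\dots,P_Q$, and each alarm carries a label $\hat q\in[Q]$. As in \cite{Nik}, the whole rule restarts as an independent copy after each alarm. Let $T$ be the first alarm time, and $T^q$ the time of the first alarm labelled $q$. Following \cite{HHL}, $\cD[T]$ is maximized also over the type $q$ of the change, and
\[
\A[T]=\inf_{j\in[Q]^+}\ \inf_g\ \inf_{q\in[Q]\setminus\{j\}}\E^{j,g}_0[T^q],
\]
where under $\E_0^{j,g}$ the observations have density $P_j$ from the start. For $Q=1$ this is the binary problem.

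Let $I(q,j)$ and $s^2(q,j)$ be the mean and variance of $\log(P_q/P_j)$ under $P_q$. We retain the following conditions from \cite{HHL}.
\begin{assumption}\label{asm}
For all $q\in[Q]$ and $j\in[Q]^+\setminus\{q\}$, we have $0<I(q,j)<\infty$ and $s(q,j)<\infty$. For each $q\in[Q]$, the minimum of $I(q,j)$ over $j\ne q$ is attained at a unique $j_q^*$.
\end{assumption}
\noindent We put $I^*=\min_{q\in[Q]} I(q,j^*_q)$.

\section{Prior work}\label{sec:prior}
\subsection{Binary BDQCD}
Our benchmark is the CUSUM of a trusted group $S$. Let
\[
\Lambda^S_t=\prod_{k\in S}\Lambda^k_t,\qquad
\Lambda^S_{\nu,t}=\prod_{u=\nu+1}^t\Lambda^S_u,\qquad
V^S_t=\bar V^S_{t-1}\Lambda^S_t,\quad V_0^S=0 .
\]
The time $\sigma^S$ is the first $t\ge1$ at which $V^S_t>A$, or $V^S_t=A$ and a coin of bias $p$ shows heads. All groups use the same coins. For every large $\Gamma$, one can choose $A>1$ and $p$ so that $\E_\infty\sigma^S=\Gamma$. We then define
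\[
d(\Gamma)=\E_0\sigma^S .
\]
A larger starting state can only shorten $\sigma^S$. Hence, given any past, its mean remaining time is at most $\Gamma$ if there is no change, and at most $d(\Gamma)$ after a change.

By \cite{Mous}, $d(\Gamma)$ is the optimal delay of $L$ trusted sensors. Suppose that the steps of the post-change walk $Z_t=\log\Lambda^S_{0,t}$ are non-arithmetic and have finite variance. Let $R$ have the limiting law of its overshoot over a high level, and put $\zeta=\E e^{-R}$. Then \cite[Ch.~8]{TNB}
\begin{equation}\label{eq:classical}
\mu\, d(\Gamma)=\log\Gamma+C_0+o(1),\qquad
C_0=\log(\mu\zeta^2)+\E R+\E_0\min_{t\ge0}Z_t .
\end{equation}

With compromised sensors, the best bounds of which we are aware are the following.
\begin{theorem}[\cite{FBL,HHL}]\label{thm:old}
If $s(1,0)<\infty$ and $|\cX|\ge2$, then
\[
\frac{\log\gamma}{\mu}-o(\log\gamma)\le\cD^*_\cX(\gamma)\le\frac{\log\gamma}{\mu}+O(\sqrt{\log\gamma}).
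\]
\end{theorem}
A first-order result for Byzantine sequential testing is in \cite{LMH}. Without an attacker, parallel CUSUMs are known to be optimal up to a bounded term when the affected sensors are unknown \cite{FS,ZRH}. Low-bit schemes with bounded loss, also without an attacker, are studied in \cite{FM}.

\subsection{Multi-hypothesis BDQCD}
The single-sensor problem was solved to first order in \cite{Nik,OP}. In \cite{HHL}, Theorem~\ref{thm:old} is extended to $Q$ hypotheses with $I^*$ in place of $I$. The rule there uses $Q$-bit links, or $\lceil\log_2Q\rceil$-bit links when $L=1$. Square-root corrections given by Gaussian maxima are familiar from multi-hypothesis tests \cite{DTV} and from voting rules \cite{BF}.

\section{Binary BDQCD}\label{sec:binary}
\subsection{Main results of this section}
\begin{theorem}[Optimal delay]\label{thm:main}
Under \eqref{eq:KL} alone, for all $N>M$,
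\[
\cD^*_\R(\gamma)=d(J\gamma)+o(1)\quad\text{as }\gamma\to\infty .
\]
\end{theorem}

\begin{corollary}
Under the conditions of \eqref{eq:classical},
\[
\cD^*_\R(\gamma)=\frac{\log\gamma+\log\binom NM+C_0}{(N-M)I}+o(1).
\]
\end{corollary}

\begin{theorem}[Finite alphabets]\label{thm:bits}
Let $2\le|\cX|<\infty$.\\
(a) If $s(1,0)<\infty$, then $\cD^*_\cX(\gamma)=\log\gamma/\mu+O(1)$.\\
(b) If $L\ge2$ and $P_0,P_1$ are Gaussian with a common variance, then
\[
\liminf_{\gamma\to\infty}\big(\cD^*_\cX(\gamma)-\cD^*_\R(\gamma)\big)>0 .
\]
\end{theorem}

Part (a) is the case $Q=1$ of Theorem~\ref{thm:multi}, and part (b) is proved in Appendix~\ref{apx:gap}. The rest of this section proves Theorem~\ref{thm:main}.

\subsection{Proof of the converse}\label{sec:converse}
\subsubsection{A potential for one group}
We begin with a quantitative form of the optimality of CUSUM. The identity \eqref{eq:Mous} and the optimal stopping approach are due to Moustakides \cite{Mous}. What we need in addition is the terminal term in \eqref{eq:potential} and a bound on its size.

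Fix a group and omit its superscript. Under $\P_\infty$, let $\Lambda_t$ have its pre-change law and be independent of $\cF_{t-1}$. Let $\P_\nu$ have density $\Lambda_{\nu,t}$ with respect to $\P_\infty$ on $\cF_t$, for $t\ge\nu$. For a stopping time $T$, put
\[
U(T)=\E_\infty\sum_{t=0}^{T-1}(1-V_t)^+ .
\]

\begin{lemma}\label{lem:potential}
For large $\Gamma$, there are $\lambda\in(0,C]$ and a nonincreasing function $F$ on $[0,\infty)$ with
\begin{equation}\label{eq:Fprop}
F(0)=\lambda\Gamma,\qquad F(v)\ge(A-\bar v)^+,\qquad
F(0)-F(\eps A)\le C\Gamma\eps\log(e/\eps)
\end{equation}
for $0<\eps<1$, such that the following holds. If $\E_\infty T<\infty$ and $\E_\nu[(T-\nu)^+\mid\cF_\nu]\le D$ a.s.\ for every $\nu$, then
\begin{equation}\label{eq:potential}
\lambda\E_\infty T+(d(\Gamma)-D)U(T)+\E_\infty\sum_{t<T}(V_t-A)^+\le F(0)-\E_\infty F(V_T).
\end{equation}
\end{lemma}
\begin{IEEEproof}
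Write $d=d(\Gamma)$, and allow any starting state $V_0=v$. Since $\bar x=x+(1-x)^+$, induction gives
$\bar V_t=v\Lambda_{0,t}+\sum_{\nu=0}^t(1-V_\nu)^+\Lambda_{\nu,t}$.
Summing over $t<T$ and changing measure, we get
\begin{equation}\label{eq:Mous}
\E_\infty\sum_{t<T}\bar V_t=v\,\E_0T+\E_\infty\sum_{\nu<T}(1-V_\nu)^+\,\E_\nu[(T-\nu)^+\mid\cF_\nu].
\end{equation}

Let $\Gamma_v$ and $d_v$ be the means of $\sigma$ under $\P_\infty$ and $\P_0$ when $V_0=v$. Define
\[
\lambda=\frac{Ad_A}{\Gamma_A},\qquad G(v)=\lambda\Gamma_v-vd_v,\qquad
F(v)=G(v\wedge A),\qquad \phi(v)=d\cdot(1-v)^+-\bar v .
\]
Then $G(A)=0$ and $F(0)=\lambda\Gamma$. Lemma~\ref{lem:cusum}(b),(d) gives $\lambda\le C$ and the last bound in \eqref{eq:Fprop}.

From a state $V_\nu\le1$, the mean delay of $\sigma$ is exactly $d$. So \eqref{eq:Mous} with $T=\sigma$ shows that $G(v)=\E_\infty\sum_{t<\sigma}(\lambda+\phi(V_t))$. Conditioning on the first step and using $G(A)=0$, we obtain
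\begin{equation}\label{eq:bellman}
G(v)=\lambda+\phi(v)+\E_\infty F(\bar v\Lambda_1),\qquad v\ge0 .
\end{equation}

To see that $F$ is nonincreasing, take $v_0\le w_0\le A$ and run the recursion $x\mapsto(\bar x\Lambda_t)\wedge A$ from both points, with the same $\Lambda_t$. The two chains $v_t,w_t$ stay ordered. They merge one step after $w_t$ enters $[0,1]$, which happens a.s.\ because $\P_\infty(\Lambda_1<1)>0$. As $\phi$ is decreasing, iterating \eqref{eq:bellman} gives
$F(w_0)-F(v_0)\le\E_\infty[F(w_t)-F(v_t)]$.
The right side tends to zero, since $F$ is bounded.

By \eqref{eq:bellman}, $G-\phi$ is therefore nonincreasing. Comparing with the point $A$, we find $G(v)\ge A-\bar v$ for $v\le A$, and $G(v)\le A-v$ for $v\ge A$. This proves the middle bound in \eqref{eq:Fprop}, and also
\[
\lambda+\phi(v)+(v-A)^+\le F(v)-\E_\infty F(\bar v\Lambda_1),\qquad v\ge0 .
\]
Take $V_0=0$, put $v=V_t$, sum over $t<T$ and take expectations. The right side telescopes. On the left, \eqref{eq:Mous} gives $\E_\infty\sum_{t<T}\phi(V_t)\ge(d-D)U(T)$. This proves \eqref{eq:potential}.
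\end{IEEEproof}

Apply \eqref{eq:potential} to the CUSUM whose mean time to a false alarm is $\Gamma'\le\Gamma$. Since $U(T)\ge c\Gamma'$ by Lemma~\ref{lem:cusum}(c), we obtain
\begin{equation}\label{eq:regular}
d(\Gamma)-d(\Gamma')\le C(\Gamma/\Gamma'-1).
\end{equation}

\subsubsection{A family of reverse attacks}
Fix a rule with $\A[T]\ge\gamma$ and $D=\cD[T]<\infty$. As in \cite{HHL}, compromised sensors will apply the prescribed local rule to fake data. A scenario is then described by the law of the inputs to the $K$ local rules, and we work with the filtration of these inputs and the coins.

Under $\P_*$, let all inputs be independent, with density $P_0$ at the sensors in $[N]$ and $P_1$ at the other $M$ sensors. This is a scenario with no change, so $\E_*T\ge\gamma$. For a group $S\subseteq[N]$, let $\P^S_\nu$ be obtained from $\P_*$ by switching the inputs of $S$ to $P_1$ after time $\nu$. We claim that
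\begin{equation}\label{eq:reduce}
\E^S_\nu[(T-\nu)^+\mid\cF_\nu]\le D\qquad\P_*\text{-a.s.}
\end{equation}
Consider a true change at $\nu$ in which the $M$ sensors of $[N]\setminus S$ are compromised and keep using $P_0$. After $\nu$, the inputs have the same law as under $\P^S_\nu$. The conditional delay is thus the same function of the history in the two cases. It is at most $D$ for almost every history of $P_0$-distributed inputs. Since $P_1\ll P_0$ by \eqref{eq:KL}, the exceptional histories are also $\P_*$-null, which proves \eqref{eq:reduce}.

Replacing $T$ by $T\wedge n$ for a suitable $n$ preserves \eqref{eq:reduce}. We may therefore assume
\begin{equation}\label{eq:trunc}
\gamma-1\le\E_*T\le\gamma .
\end{equation}
Take $\Gamma=J\gamma$, so that $c\gamma\le A\le J\gamma$ by Lemma~\ref{lem:cusum}(b). Among the $J$ statistics $V^S_t$, $S\subseteq[N]$, let $V^*_t$ be the largest and $W_t$ the second largest, with $W_t=0$ if $J=1$.

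\subsubsection{A false alarm serves only one group}
\begin{lemma}\label{lem:separate}
For each $\eps>0$, $\P_*(W_T\ge\eps A)\to0$ as $\gamma\to\infty$, uniformly over stopping times satisfying \eqref{eq:trunc}.
\end{lemma}
\begin{IEEEproof}
Fix distinct groups $S,S'\subseteq[N]$. We have $V^{S'}_t\le\prod_{k\in S'}\bar V^{\{k\}}_t$, where $V^{\{k\}}$ is the statistic of the single sensor $k$. Under $\P^S_0$, the quantity $t^{-1}\log\bar V^{\{k\}}_t$ tends a.s.\ to $I$ for $k\in S$, by the strong law. It tends to $0$ for $k\in[N]\setminus S$, by Lemma~\ref{lem:cusum}(a) and the Borel--Cantelli lemma. As $t^{-1}\log V^S_t\to LI$, it follows that $V^{S'}_t/V^S_t\to0$ a.s. Hence, for each $x\ge1$,
\[
\pi(x,a):=\P^S_0\big(xV^{S'}_t\ge V^S_t\ge a\text{ for some }t\big)\to0\quad\text{as }a\to\infty .
\]

Let $E=\{T\le n,\ V^{S'}_T\ge V^S_T\ge a\}$. Since $V^S_T=\sum_{\nu<T}(1-V^S_\nu)^+\Lambda^S_{\nu,T}$, a change of measure gives
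\[
a\,\P_*(E)\le\E_*[V^S_T;E]\le\sum_{\nu<n}\P^S_\nu(V^S_\nu\le1,\ T>\nu,\ E)\le n\Big(\frac1x+\pi(x,a)\Big).
\]
For the last step, $V^{S'}_\nu>x$ has probability at most $1/x$. On $\{V^S_\nu\le1,\ V^{S'}_\nu\le x\}$, the statistic $V^S$ agrees after $\nu$ with its copy restarted at $\nu$, and $V^{S'}$ is at most $x$ times its restarted copy.

Take $a=\eps A$ and $n=\lceil\gamma/\delta\rceil$, so that $\P_*(T>n)\le\delta$ and $n/a\le C/(\eps\delta)$. Sum over the pairs $(S,S')$. Then let $\gamma\to\infty$, $x\to\infty$ and $\delta\to0$, in this order.
\end{IEEEproof}

\subsubsection{Establishing the converse}
By \eqref{eq:reduce}, Lemma~\ref{lem:potential} applies to each group $S\subseteq[N]$ with $\P_\infty=\P_*$. Add the $J$ inequalities \eqref{eq:potential}. On the left, $J\lambda\E_*T\ge F(0)-J\lambda$. On the right,
\[
\sum_S\big(F(0)-F(V^S_T)\big)\le F(0)-(A-\bar V^*_T)^++J\big(F(0)-F(W_T)\big).
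\]
By \eqref{eq:Fprop}, the last term has mean at most $C\gamma\big(\eps\log(e/\eps)+\P_*(W_T\ge\eps A)\big)$ for every $\eps\in(0,1)$. By Lemma~\ref{lem:separate}, its mean is thus $o(\gamma)$. We conclude that, uniformly over rules,
\begin{equation}\label{eq:master}
\big(d(J\gamma)-D\big)\sum_SU^S(T)+\E_*\sum_{t<T}(V^*_t-A)^++\E_*(A-\bar V^*_T)^+\le o(\gamma).
\end{equation}
Since $U^S(T)\ge c\gamma$ by Lemma~\ref{lem:cusum}(c), this gives $D\ge d(J\gamma)-o(1)$.

\subsection{Proof of the achievability}
\subsubsection{The tournament}
We describe the main component in a form that will also serve for 1-bit links. At each step $i$, the fusion center obtains from sensor $k$ a \emph{score} $y^k_i\in[0,b]$. The honest scores of a step are i.i.d.\ and independent of everything up to the previous step. Before the change, their mean is less than $1$. After the change, $\log y^k_i$ has a finite positive mean. Write $y^S_i=\prod_{k\in S}y^k_i$, and let
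\begin{equation}\label{eq:muprime}
\mu'=\min_{S\ne S'}\E_0\log\frac{y^S_1+y^{S'}_1}{2},
\end{equation}
the minimum being over honest groups. (If $M=0$, there is only one group, the tournament is empty and $\mu'=\infty$.)

Fix a large $B$ and put $m=\lceil\log B\rceil$. Every pair of distinct groups $S,S'\subseteq[K]$ holds a \emph{duel}, as follows.
\begin{itemize}
\item The duel has a stake $w_i$, with $w_0=1$. At step $i$, put $u_i=w_{i-1}(y^S_i+y^{S'}_i)/2$. If $u_i\ge B$, the duel issues a \emph{warning} and sets $w_i=1$. Otherwise it sets $w_i=\bar u_i$.
\item The \emph{gain} of $S$ in this duel is $\Phi^S_i=\sum_{l\le i}w_{l-1}(y^S_l-1)$, and likewise for $S'$.
\item The duel ends with its $m$th warning. The group with the larger gain is then \emph{eliminated}, with ties broken arbitrarily.
\end{itemize}
A duel continues even if one of its groups has been eliminated in another duel.

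Sensor $k$ \emph{supports} a warning of step $i$ from the first step $i'$ at which $\prod_{l=i+1}^{i'}y^k_l\ge m^2$. A warning is \emph{confirmed} once $M+1$ sensors support it.

\begin{lemma}\label{lem:tournament}
The following hold under every attack.\\
(a) If there is no change, then with probability at least $1-C/m$, no warning is ever confirmed and no honest group is eliminated during the first $mB/2$ steps.\\
(b) Suppose that the honest scores have the post-change law after step $i$, and that two honest groups are not eliminated by step $i$. Then a warning is confirmed by step $i+\theta+\chi$. Here, given the history up to step $i$, $\theta$ is the passage time over $\log B$ of a random walk with drift at least $\mu'$, and $\chi\ge0$ has mean at most $C\log m$.
\end{lemma}
\begin{IEEEproof}
(a) There are at most $Cm$ warnings, and a confirmation needs an honest supporter. By Ville's inequality, a given honest sensor supports a given warning with probability at most $m^{-2}$. A confirmation therefore has probability at most $C/m$.

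In any duel,
\[
\frac{\Phi^S_i+\Phi^{S'}_i}{2}=\sum_{l\le i}(u_l-w_{l-1})=w_i-1+\sum_{l\le i}(u_l-w_l).
\]
We have $u_l-w_l\ge B-1$ at a warning, and $u_l-w_l\ge-1$ otherwise. So if the duel ends at a step $i\le mB/2$, the eliminated group has gain at least $mB-i\ge mB/2$.

Let $S$ be honest. As $y^S_1$ is bounded with mean less than $1$, there is a constant $\alpha>0$ with $\E_\infty e^{\alpha(y^S_1-1)}\le1$. The ratio $w_{l-1}/B$ lies in $[0,1]$ and is known before step $l$. By Jensen's inequality, $\exp(\alpha\Phi^S_i/B)$ is a supermartingale. Hence $\Phi^S$ ever reaches $mB/2$ with probability at most $e^{-\alpha m/2}$. A union bound over the duels proves (a).

(b) The duel between the two groups, say $S$ and $S'$, has not ended. Up to its next warning, $u_{i'}\ge\prod_{l=i+1}^{i'}(y^S_l+y^{S'}_l)/2$. So this warning comes by step $i+\theta$, the first step at which the product exceeds $B$. Each honest sensor then supports it after a time of mean at most $C\log m$, since its log-scores have positive drift. Let $\chi$ be the sum of these $N\ge M+1$ times.
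\end{IEEEproof}

\subsubsection{The decision rule}
Each sensor reports $\Lambda^k_t$, and negative reports are read as $0$. From the reports, the fusion center computes $\sigma^S$, with parameter $\Gamma$, for every group $S\subseteq[K]$.

Suppose first that $\Lambda^k_t$ is not a.s.\ constant under $P_1$. For distinct honest groups, we then have $\Lambda^S_1\ne\Lambda^{S'}_1$ with positive post-change probability. The inequality of arithmetic and geometric means gives
\[
\E_0\log\frac{\Lambda^S_1+\Lambda^{S'}_1}{2}>\E_0\log\sqrt{\Lambda^S_1\Lambda^{S'}_1}=\mu .
\]
Use the scores $y^k_t=(1-1/b)\min(\Lambda^k_t,b)$. By monotone convergence, we can fix $b$ so large that $\E_0\log y^k_1>0$ and $\mu'>\mu$. Run the tournament with $B=\Gamma$ and one step per unit of time. If $\Lambda^k_t$ is a.s.\ constant under $P_1$, omit the tournament, so that nothing is confirmed or eliminated.

The fusion center stops at the first time $t$ at which
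\begin{enumerate}
\item a warning has been confirmed, or
\item there is a set $H$ of $N$ sensors such that every group $S\subseteq H$ has been eliminated or has $\sigma^S\le t$.
\end{enumerate}

\subsubsection{Performance analysis}
For the delay, condition on $\cF_\nu$ and consider $H=\cN$. If every honest group has been eliminated, then $T\le\nu$. If exactly one honest group $S$ remains, then $T\le\max(\nu,\sigma^S)$, and the mean delay is at most $d(\Gamma)$. If two or more remain, Lemma~\ref{lem:tournament}(b) and the elementary renewal theorem bound the mean delay by $(1+o(1))\log\Gamma/\mu'$. For large $\Gamma$ this is less than $d(\Gamma)$, by Lemma~\ref{lem:cusum}(b). When the tournament is omitted, the honest CUSUMs restarted at $\nu$ all stop together, after a mean time $d(\Gamma)$. In all cases, for large $\Gamma$,
\begin{equation}\label{eq:achdelay}
\cD[T]\le d(\Gamma).
\end{equation}

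Now suppose that there is no change, and let $\tau=\min_{S\subseteq\cN}\sigma^S$. For each honest group, $\Gamma=\E_\infty\sigma^S\le\E_\infty\tau+\Gamma\,\P_\infty(\sigma^S>\tau)$. Thus $\E_\infty\tau\ge\Gamma\,\P_\infty(\sigma^S=\tau)$, and summing over $S$ gives $\E_\infty\tau\ge\Gamma/J$. Moreover,
\[
\E_\infty\tau^2\le2\sum_{t\ge0}\E_\infty(\sigma^S-t)^+\le2\Gamma\sum_{t\ge0}\P_\infty(\sigma^S>t)=2\Gamma^2 .
\]
Every $H$ contains an honest group. So on the event of Lemma~\ref{lem:tournament}(a), we have $T\ge\min(\tau,m\Gamma/2)$. As $\P_\infty(\tau>m\Gamma/2)\le2/m$, we get
\begin{equation}\label{eq:whp}
\sup_g\P^g_\infty(T<\tau)\le C/\log\Gamma .
\end{equation}
The Cauchy--Schwarz inequality now yields $\A[T]\ge\Gamma/J-C\Gamma/\sqrt{\log\Gamma}$. Hence some $\Gamma=(1+o(1))J\gamma$, with $\Gamma\ge J\gamma$, gives $\A[T]\ge\gamma$. By \eqref{eq:achdelay} and \eqref{eq:regular}, $\cD[T]\le d(J\gamma)+o(1)$. This completes the proof of Theorem~\ref{thm:main}.

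\subsubsection{Discussions}
A constraint on the mean can be met by a rule that often raises an immediate false alarm and occasionally waits very long. Our rule does not use this freedom. By \eqref{eq:whp}, with probability tending to one, no attack makes it stop before an honest CUSUM does.

The reverse attack in \cite{HHL} comes with a genie that names one honest group, so it can see only the benchmark $d(\gamma)$. The factor $J$ appears because the same scenario $\P_*$ must be told apart from a change in each of $J$ groups. Blaming a deviating party by a statistic that honest play keeps small is a theme of repeated games; see \cite{AGHSS}.

\section{Multi-Hypothesis BDQCD}\label{sec:multi}
\subsection{Main results of this section}
Let $\xi$ be the expected sum of the $M$ largest of $N$ independent standard normal variables. By symmetry, it is also the expected sum of the $L$ largest.

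\begin{theorem}\label{thm:multi}
Let Assumption~\ref{asm} hold, and let $\cX$ be any alphabet, finite or infinite, with at least two symbols.\\
(a) If $I(q,j)>I^*$ for all distinct $q,j\in[Q]$, then
\[
\cD^*_\cX(\gamma)=\frac{\log\gamma}{LI^*}+O(1).
\]
(b) Otherwise, let $s^*$ be the largest $s(q,j)$ over distinct $q,j\in[Q]$ with $I(q,j)=I^*$. Then
\[
\cD^*_\cX(\gamma)=\frac{\log\gamma}{LI^*}+\frac{\xi s^*}{(LI^*)^{3/2}}\sqrt{\log\gamma}+o(\sqrt{\log\gamma}).
\]
\end{theorem}

Let $Z^S_t(q,j)$ be the sum of $\log(P_q/P_j)$ over the first $t$ inputs of the sensors in $S$. We set this logarithm to $-\infty$ where $P_q=0$.

\subsection{Proof of the converse}
In the scenarios below, the inputs are i.i.d.\ in time, so the rounds between alarms are i.i.d. When $\E T<\infty$, Wald's identity gives
\begin{equation}\label{eq:rounds}
\E T^q=\E T/\P(\hat q=q).
\end{equation}

For (a), choose $q$ with $I(q,0)=I^*$, and define $\P_*$ with $P_q$ in place of $P_1$. If $\E_*T$ is finite, some label has probability at least $1/Q$. So $\E_*T\ge\gamma/Q$ in any case. Section~\ref{sec:converse} used the false alarm constraint only through $\E_*T$. It therefore gives $\cD[T]\ge d(J\gamma/Q)-o(1)$, with $d$ computed for $P_q$. By Lemma~\ref{lem:cusum}(b), this is at least $\log\gamma/(LI^*)-C$.

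For (b), choose $q,j$ attaining $s^*$. We may assume $\cD[T]\le C\log\gamma$. Under $\P$, let the inputs have density $P_q$ in $[N]$ and $P_j$ elsewhere. For a group $S\subseteq[N]$, obtain $\P_S$ by giving the inputs of $S$ the density $P_j$. Then $\P$ describes a change of type $q$ at time $0$. The measure $\P_S$ describes a change of type $j$ at time $0$, with $[N]\setminus S$ compromised. By \eqref{eq:rounds},
\[
\P(\hat q\ne q)\le C\gamma^{-1}\log\gamma,\qquad \P_S(\hat q=q)\le C\gamma^{-1}\log\gamma .
\]
Put $h=\log\gamma-2\log\log\gamma$. A change of measure gives
\[
\P\big(\hat q=q,\ Z^S_T(q,j)\le h\big)\le e^h\,\P_S(\hat q=q)\le C/\log\gamma .
\]
Let $\tau_S$ be the passage time of $Z^S(q,j)$ over $h$. We have shown that $T\ge\max_S\tau_S$ outside an event of $\P$-probability $O(1/h)$. By Lemma~\ref{lem:passage}(ii), that event contributes $O(1)$ to $\E\max_S\tau_S$. Thus $\cD[T]\ge\E T\ge\E\max_S\tau_S-O(1)$, and Lemma~\ref{lem:passage}(iii) gives the lower bound in (b).

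\subsection{Proof of the achievability}
We use one bit per time slot. Time is divided into frames of $r$ slots, where $r$ is a large constant. Put $r_1=r-Q\lceil\log_2(r^2+1)\rceil$. The first $r_1$ slots of a frame carry accurate log-likelihood ratios, possibly late. The remaining slots carry coarse scores without delay.

\subsubsection{Local rule: scores}
For each $q\in[Q]$, let $z^k$ be the sum of $\log(P_q/P_0)$ over the first $r_1$ observations of sensor $k$ in the frame. In the last $r-r_1$ slots of the \emph{same} frame, the sensor sends the $Q$ scores defined by
\[
\log y^k=\min(\lfloor z^k\rfloor^+,r^2)-1 .
\]
Invalid words are read as the smallest score. Because of this timing, the attacker must fix its scores before it sees any data of the next frame. Each frame can thus be one step of a tournament.

Before the change, $y^k\le(1+e^{z^k})/e$ has mean at most $2/e<1$. We also have $\log y^k\ge z^k-2-(z^k/r)^2$, and $(z^k/r)^2$ has mean at most $C$ under $P_q$. Hence, under $P_q$, $\E\log y^k\ge r_1I(q,0)-C$. With $z^S=\sum_{k\in S}z^k$, we get for distinct honest groups
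\[
\E\log\frac{y^S+y^{S'}}2\ge\E\max(z^S,z^{S'})-C=r_1LI(q,0)+\tfrac12\E|z^S-z^{S'}|-C ,
\]
where $C$ does not depend on $r$. If $s(q,0)>0$, the central limit theorem gives $\E|z^S-z^{S'}|\ge c\sqrt r$, whereas $r-r_1=O(\log r)$. For large $r$, the scores of type $q$ therefore meet the conditions of the tournament, with
\begin{equation}\label{eq:framegain}
\mu'>rLI(q,0).
\end{equation}

\subsubsection{Local rule: log-likelihood ratios}
For each pair $(q,j)$, let $z^k_i(q,j)$ be the sum of $\log(P_q/P_j)$ over all observations of sensor $k$ in frame $i$. The sensor rounds it with error feedback, as in sigma-delta modulation:
\[
\hat z_i=\lfloor z_i+e_{i-1}\rfloor,\qquad e_i=z_i+e_{i-1}-\hat z_i\in[0,1),\qquad e_0=0 .
\]
If $z_i=-\infty$, it sets $\hat z_i=-\infty$ and $e_i=e_{i-1}$. Over any run of consecutive frames, the sums of $\hat z_i$ and $z_i$ differ by less than $1$, or are both $-\infty$.

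The $Q^2$ rounded values of a frame form one codeword. We use a prefix code that has a word for $-\infty$ and spends at most $C\log(2+|n|)$ bits on an integer $n$ \cite{Elias}. At the start of frame $i+1$, the sensor pushes the codeword of frame $i$ onto a stack. In each of the first $r_1$ slots, it sends the next unsent bit of the top codeword, and it removes a codeword once it is complete. If the stack is empty, it sends $0$.

By the prefix property, the fusion center can follow the stack and assign each completed codeword to its frame. Since the newest codeword is served first, a backlog from before the change never delays later data.

\subsubsection{Global decision rule}
Put $h=\log(8QJ\gamma)$. A group $S$ has \emph{certified} $(q,j)$ once there is a run of consecutive frames whose codewords have all been received from the sensors in $S$, and over which the values $\hat z^k_i(q,j)$, $k\in S$, add up to at least $h+L$.

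For each $q$ with $s(q,0)>0$, the fusion center runs a tournament on the scores of type $q$, with $B=e^h$. It raises an alarm with label $q$, breaking ties arbitrarily, as soon as both of the following hold.
\begin{itemize}
\item \emph{Detection.} Tournament $q$ has confirmed a warning, or there is a set of $N$ sensors in which every group has certified $(q,0)$ or has been eliminated in tournament $q$.
\item \emph{Isolation.} There is a set of $N$ sensors in which every group has certified $(q,j)$ for all $j\in[Q]\setminus\{q\}$.
\end{itemize}

\subsubsection{Performance analysis}
We first bound false alarms and false isolations. If an honest group certifies $(q,j)$, in any round, then its CUSUM statistic for $P_q$ against $P_j$, computed from the true data without restarts, has reached $e^h$. Under $P_j$, Lemma~\ref{lem:cusum}(a) shows that this happens to some honest group by time $2\gamma$ with probability at most $2\gamma Je^{-h}=1/(4Q)$.

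For $j\ge1$, the isolation condition then gives $T^q>2\gamma$ with probability at least $3/4$. For $j=0$, the detection condition and Lemma~\ref{lem:tournament}(a) give $T>2\gamma$ with probability at least $3/4-o(1)$. Hence $\A[T]\ge\gamma$ for large $\gamma$.

For the delay, let the change be of type $q$. At a cost of at most $r$, condition on the history up to the first frame boundary not before $\nu$, and count time and frames from there. The length of every honest codeword of frame $i$ is at most
\[
c_i=C\sum_{k\in\cN}\sum_{(q',j)}\log\big(3+|z^k_i(q',j)|\big).
\]
The $c_i$ are i.i.d. Each $\log(P_{q'}/P_j)=\log(P_q/P_j)-\log(P_q/P_{q'})$ is square integrable under $P_q$. So $\E c_1^2<\infty$, and $\E c_1=O(\log r)$ by Jensen's inequality. We fix $r$ so large that also $\E c_1<r_1$, for every $q$.

Let $\eta_1<\eta_2<\cdots$ be the strict ascending ladder epochs of the walk $\sum_i(r_1-c_i)$. They cut the honest data into i.i.d.\ cycles. We have $\E\eta_1^2<\infty$, as for any passage time of a walk with positive drift and finite variance \cite[Ch.~3]{Gut}. At an honest sensor, let $\beta_i$ be the number of bits from frames $1,\dots,i$ that are unsent at the end of frame $i+1$. Then $\beta_0=0$ and $\beta_i\le(\beta_{i-1}+c_i-r_1)^+$, so $\beta_i=0$ at every ladder epoch.

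For an honest group $S$, let $\tau_{j,S}$ be the first time of the form $r\eta_l$ at which $Z^S(q,j)>h+2L$. Then $S$ certifies $(q,j)$ by time $\tau_{j,S}+r$. Consequently,
\begin{equation}\label{eq:Tmax}
T\le r+\max\Big(\tau_{\rm det},\ \max_{j\in[Q]\setminus\{q\}}\ \max_{S\subseteq\cN}\tau_{j,S}\Big),
\end{equation}
where the history determines which of the following two forms $\tau_{\rm det}$ takes.
\begin{itemize}
\item If at most one honest group remains in tournament $q$, take $\tau_{\rm det}=\tau_{0,S}$ for that group, or for any honest group if none remains. Do the same with any honest group if $s(q,0)=0$, since all $\tau_{0,S}$ then coincide.
\item Otherwise take $\tau_{\rm det}=r(\theta+\chi)$, from Lemma~\ref{lem:tournament}(b). Here $\E\chi=O(\log h)$.
\end{itemize}

By Lemma~\ref{lem:passage}(ii), $\tau_{j,S}$ is concentrated at $h/(LI(q,j))$. By the same lemma and \eqref{eq:framegain}, $r\theta$ is concentrated at a multiple of $h$ strictly below $h/(LI(q,0))$. If $\tau'$ and $\tau$ are concentrated at $a'h<ah$, choose $x$ midway between these values. Then
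\[
\E(\tau'-\tau)^+\le\E(\tau'-x)^++\E(x-\tau)^+=O(1).
\]
So each passage time of smaller order adds only $O(1)$ to the mean of \eqref{eq:Tmax}.

Suppose that $j^*_q=0$. With the first form of $\tau_{\rm det}$, Lemma~\ref{lem:passage}(i) bounds the delay by $h/(LI(q,0))+O(1)$. With the second form, the delay is at most $(1-c)h/(LI(q,0))+O(\log h)$, which is smaller.

Suppose that $j=j^*_q\ge1$. By Lemma~\ref{lem:passage}(iii), the delay is at most
\[
\E\max_S\tau_{j,S}+O(\log h)=\frac{h}{LI(q,j)}+\frac{\xi s(q,j)}{(LI(q,j))^{3/2}}\sqrt h+o(\sqrt h).
\]
These bounds are uniform in the history and the attack. Maximizing over $q$, with $h=\log\gamma+O(1)$, completes the proof of Theorem~\ref{thm:multi}.

\begin{remark}
The uniqueness of $j_q^*$ was used only to evaluate \eqref{eq:Tmax}. Without it, the same proofs give $\cD^*_\cX(\gamma)=\log\gamma/(LI^*)+O(\sqrt{\log\gamma})$, still with 1-bit links.
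\end{remark}

\section{Conclusions}
In binary BDQCD, the attacker has two effects on the optimal delay, up to a vanishing term. It reduces the number of useful sensors to $N-M$, and it multiplies the false alarm constraint by $\binom NM$. Under a second moment condition, 1-bit links add a bounded delay. With several hypotheses, a term of order $\sqrt{\log\gamma}$ is unavoidable exactly when $M\ge1$ and two post-change laws attain the smallest divergence.

We have not determined the additive constant for a given finite alphabet, nor the terms below $\sqrt{\log\gamma}$ in Theorem~\ref{thm:multi}(b). Our asymptotics are for fixed $K$, and the number of duels may be exponential in $K$.

\appendices
\section{Lemmas}
\begin{lemma}\label{lem:cusum}
In the notation of Lemma~\ref{lem:potential} and its proof, the following hold for large $\Gamma$.\\
(a) $\P_\infty(V_t\ge x)\le1/x$ for $V_0=0$ and $x>0$. This is true for any i.i.d.\ nonnegative factors $\Lambda_t$ of mean at most $1$.\\
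(b) $A\le\Gamma\le CA$ and $\mu\,d(\Gamma)\ge\log\Gamma-C$.\\
(c) $c\,\E_\infty T\le U(T)\le\E_\infty T$ for every stopping time $T\ge1$ of finite mean.\\
(d) $\Gamma_A\ge c\Gamma$. For $0<v\le A$, $\Gamma_v\ge(1-v/A)\Gamma$ and $d_v\le C(1+\log(A/v))$.
\end{lemma}
\begin{IEEEproof}
(a) By time reversal, $V_t=\max_{\nu<t}\Lambda_{\nu,t}$ has the law of $\max_{1\le n\le t}\Lambda_{0,n}$. Apply Ville's inequality.

(b) Under $\P_\infty$, $V_t-t$ is a supermartingale, so $A\le\E_\infty V_\sigma\le\Gamma$.

The visits $0=\rho_0<\rho_1<\cdots$ of $V$ to $[0,1]$ cut it into i.i.d.\ cycles. Their mean length is finite, since $\P_\infty(\rho_1>n)\le(\E_\infty\sqrt{\Lambda_1})^n$. Let $\theta$ be the passage time of $Z_t=\log\Lambda_{0,t}$ over $\log A$. For every $x>0$, a cycle exceeds $A$ with probability
\[
\E_0[e^{-Z_\theta};Z_1,\dots,Z_\theta>0]\ge\frac{e^{-x}}{A}\Big(\P_0(Z_t>0\ \forall t\ge1)-\P_0(Z_\theta-\log A>x)\Big).
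\]
The first probability on the right is positive. The overshoots of a walk with finite positive mean are tight, by the renewal theorem. So for a fixed large $x$ the right side is at least $c/A$, and Wald's identity gives $\Gamma\le CA$.

Under $\P_0$, $e^{-Z_t}$ is a supermartingale, so $\E_0\min_tZ_t\ge-1$. Since $Z_\sigma\ge\log A+\min_tZ_t$, we get $\mu\,d(\Gamma)=\E_0Z_\sigma\ge\log A-1$.

(c) The upper bound is immediate. Let $n=\min\{i:\rho_i\ge T\}$. Then $T\le\rho_n$. As the term $t=0$ equals $1$, also $\sum_{t<T}(1-V_t)^+\ge\sum_{i=1}^n(1-V_{\rho_i})^+$. Wald's identity gives $\E_\infty T\le\E_\infty\rho_1\,\E_\infty n$ and $U(T)\ge\E_\infty(1-\Lambda_1)^+\,\E_\infty n$.

(d) By Ville's inequality, $V$ started at $v$ is in $[0,1]$ before it reaches $A$ with probability at least $1-v/A$. From there the mean remaining time is $\Gamma$. This bounds $\Gamma_v$, and gives
$\Gamma_A\ge\E_\infty[\Gamma_{A\Lambda_1};\Lambda_1<1]\ge\Gamma\,\E_\infty(1-\Lambda_1)^+$.
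Finally, $V_t\ge ve^{Z_t}$, so $d_v$ is at most the mean passage time of $Z$ over $\log(A/v)$.
\end{IEEEproof}

\begin{lemma}\label{lem:passage}
Let $Z$ be a random walk with drift $a>0$ and finite variance $v^2$ per step. Let $0=t_0<t_1<\cdots$ be stopping times that cut it into i.i.d.\ cycles, with $\E t_1^2<\infty$; the choice $t_i=i$ is allowed. Let $\tau$ be the first $t_i$ with $Z_{t_i}>h$. As $h\to\infty$:\\
(i) $\E\tau=h/a+O(1)$.\\
(ii) $\tau$ is \emph{concentrated} at $h/a$, meaning that $\E(|\tau-h/a|-\delta h)^+=O(1)$ for every $\delta>0$.\\
(iii) Consider $N$ i.i.d.\ walks with drift $a/L$ and variance $s^2$ per step. Let $\tau_S$ be the time $\tau$ for the sum $Z^S$ of the walks in a group $S\subseteq[N]$. Then
\[
\E\max_S\tau_S=h/a+\xi s\,a^{-3/2}\sqrt h+o(\sqrt h).
\]
\end{lemma}
\begin{IEEEproof}
Put $\tilde Z_t=Z_t-at$. By Wald's second identity, $Z_{t_1}=at_1+\tilde Z_{t_1}$ is square integrable. Lorden's inequality \cite{Lorden70} says that a walk with steps $Y$ of positive mean has mean overshoot at most $\E(Y^+)^2/\E Y$ over every level $h\ge0$. Applied to $(Z_{t_i})$, it shows that $R=Z_\tau-h\ge0$ has bounded mean. Now
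\[
a\tau=h+R-\tilde Z_\tau,\qquad \E\tilde Z_\tau=0,\qquad \E\tilde Z_\tau^2=v^2\E\tau .
\]
This gives (i). It gives (ii) as well, since $(|x|-y)^+\le x^2/y$ for $y>0$.

With $n=\lfloor h/a\rfloor$, it also gives $\E|\tau-n|=O(\sqrt h)$. Hence $\E(\tilde Z_\tau-\tilde Z_n)^2=v^2\E|\tau-n|=O(\sqrt h)$. In the setting of (iii), it follows that
\[
a\,\E\max_S\tau_S=h+\E\max_S(-\tilde Z^S_n)+O(h^{1/4}).
\]
The variables $n^{-1/2}\max_S(-\tilde Z^S_n)$ are bounded in $L^2$. By the central limit theorem, they converge in law to $s$ times the sum of the $L$ largest of $N$ independent standard normal variables. Their means therefore tend to $\xi s$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:bits}(b)}\label{apx:gap}
Suppose the claim fails. By Theorem~\ref{thm:main}, along some sequence $\gamma\to\infty$ there are rules with alphabet $\cX$, $\A[T]\ge\gamma$ and $\cD[T]\le d(J\gamma)+o(1)$. Truncate them as in \eqref{eq:trunc} and work under $\P_*$. Define the loss at time $t$ by
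\[
\mathcal L_t=\mathbf 1_{\{T>t\}}(\bar V^*_t/A-1)^++\mathbf 1_{\{T=t\}}(1-\bar V^*_t/A)^+ .
\]
Since $U^S(T)\le\gamma\le CA$, inequality \eqref{eq:master} gives
\begin{equation}\label{eq:loss}
\E_*\sum_{t\ge1}\mathcal L_t\to0 .
\end{equation}
In particular, $\bar V^*_T\ge A/2$ and $\bar V^*_{T-1}\le2A$ with probability tending to one.

By Lemma~\ref{lem:cusum}(a), $\E_*[(\bar V^S_{t-1})^2;\bar V^S_{t-1}<\delta A]\le2\delta A$. Gaussian likelihood ratios are square integrable, so Markov's inequality gives
\[
\P_*(\bar V^S_{t-1}<\delta A,\ V^S_t\ge A/2)\le C\delta/A .
\]
Sum this over $S$ and $t\le4\gamma$, and use $\P_*(T>4\gamma)\le1/4$. For a small fixed $\delta>0$ and all large $\gamma$, the events $E_t=\{T\ge t,\ \delta A\le\bar V^*_{t-1}\le2A\}\in\cF_{t-1}$ then satisfy
\[
\sum_t\P_*(E_t)\ge\P_*(\delta A\le\bar V^*_{T-1}\le2A)\ge1/2 .
\]
To contradict \eqref{eq:loss}, it suffices to show that $\E_*[\mathcal L_t\mid\cF_{t-1}]\ge c$ on $E_t$. Constants may now depend on $\delta$ and $|\cX|$.

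Write $\ell^k=\log\Lambda^k_t$, a nondegenerate affine function of the input. Let $S$ attain $\bar V^*_{t-1}$, and call two of its sensors $1$ and $2$. Put
\[
x=\log(A/\bar V^S_{t-1})-\sum_{k\in S\setminus\{1,2\}}\ell^k,
\qquad\text{so that}\qquad\log(V^S_t/A)=\ell^1+\ell^2-x .
\]
Restrict to the event that $|\ell^k|\le1$ for $k\in S\setminus\{1,2\}$ and $\ell^k\le-C'$ for $k\in[N]\setminus S$. It has probability at least $c$, and $|x|$ is bounded on it. For $u,u'\in[0,1/8]$, consider the grid of values
\[
(\ell^1,\ell^2)=(i+u,\ x-j-\tfrac12+u'),\qquad 0\le i,j\le|\cX| .
\]
These points lie in a fixed bounded set. Every other group in $[N]$ contains a sensor outside $S$. So for a large constant $C'$, all other statistics are at most $A/2$ at these points.

Fix the coins of time $t$ and all inputs other than $\ell^1,\ell^2$. Sensor $1$ sends the same symbol for two indices $i<i'$. The fusion center therefore takes the same decision at the grid points $(i,i)$ and $(i',i)$. At the first, $\bar V^*_t\le e^{-1/4}A$. At the second, $\bar V^*_t\ge e^{1/2}A$. So one of them has $\mathcal L_t\ge1/5$.

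As $(u,u')$ varies, the grid points sweep out disjoint squares, on which the density of $(\ell^1,\ell^2)$ is at least $c$. Integrating over $(u,u')$ gives $\E_*[\mathcal L_t\mid\cF_{t-1}]\ge c$ on $E_t$, as required.

\end{document}
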